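# An elementary proof that a characteristic root of maximal multiplicity is dominant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boussaada, Mazanti and Niculescu proved that a real characteristic root of maximal multiplicity of a scalar equation with one delay is a rightmost root, in both the retarded and the neutral case. Their proof reduces the problem to a theorem on the zeros of Kummer functions. We prove dominance in half a page, directly from the multiplicity hypothesis, by a dimension count and integration by parts. The argument uses no special functions, no integral representation and no formula for the coefficients. We also prove the remaining parts of their result, and show that the same argument applies to equally spaced real roots.

## 1. The theorem and earlier proofs

Let $n\ge1$ and $0\le m\le n$ be integers, and let $\tau>0$. The equation

$$
x^{(n)}(t)+\sum_{k=0}^{n-1}a_kx^{(k)}(t)+\sum_{k=0}^{m}\alpha_kx^{(k)}(t-\tau)=0,\qquad a_k,\alpha_k\in\mathbb R, \tag{1}
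$$

has characteristic function

$$
\Delta(s)=s^n+\sum_{k=0}^{n-1}a_ks^k+e^{-s\tau}\sum_{k=0}^m\alpha_ks^k .
$$

The following statement collects the three main results of [1] (Theorems 3.1, 3.6 and 3.10).

**Theorem** (Boussaada–Mazanti–Niculescu). *Let $s_0\in\mathbb R$.*

**(a)** *The multiplicity of $s_0$ as a root of $\Delta$ is at most $m+n+1$. Equality holds if and only if*

$$
\begin{aligned}
a_k&=(-1)^{n-k}\,n!\sum_{j=k}^{n}\binom jk\binom{m+n-j}{m}\frac{s_0^{\,j-k}}{j!\,\tau^{n-j}} &&(0\le k<n),\\
\alpha_k&=(-1)^{n-1}e^{s_0\tau}\sum_{j=k}^{m}\frac{(m+n-j)!\,(-s_0)^{j-k}}{k!\,(j-k)!\,(m-j)!\,\tau^{n-j}} &&(0\le k\le m).
\end{aligned}\tag{2}
$$

*In the remaining parts, assume that these equivalent conditions hold.*

**(b)** *If $m<n$, every root $s\neq s_0$ satisfies $\operatorname{Re}s<s_0$. If $m=n$, every root satisfies $\operatorname{Re}s=s_0$.*

**(c)** *If $m=n$, the roots are exactly the numbers $s_0+i\zeta/\tau$ with $\zeta\in\mathbb R$ and $\tan(\zeta/2)=B(\zeta)/A(\zeta)$. Here $A$ and $B$ are the real polynomials defined by*

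$$
A(\zeta)+iB(\zeta)=\sum_{j=0}^n\frac{(2n-j)!}{j!\,(n-j)!}\,(i\zeta)^j .
$$

**(d)** *Equation (1) is exponentially stable if and only if $a_{n-1}>-n(m+1)/\tau$.*

The difficulty lies in (b), which is called *generic multiplicity-induced dominancy*.

### Earlier proofs

The case $m=n-1$ was proved in [4], using Wynn's continued-fraction theorem [7]. The general case is due to [1]. The simplest proof known to me is the authors' later version [3], which shortens (a) by quoting the Padé approximants of $e^z$. Both [1] and [3] obtain (b) through the following chain, whose last three steps are carried out in [2].

1. Determine the coefficients explicitly.
2. Write the normalized characteristic function as a constant times $z^{m+n+1}\int_0^1t^m(1-t)^ne^{-zt}\,dt$.
3. Identify the integral with a multiple of the Kummer function $\Phi(m+1,m+n+2,-z)$.
4. Pass to a Whittaker function and its singular second-order differential equation.
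5. Apply Hille's Green transform [5] on the complex segment from the singular point to a zero.
6. Analyze the sign of the resulting integrand.

The underlying results on Whittaker functions go back to Tsvetkov and to Saff and Varga [6], and were corrected in [2]. They also cover non-integer parameters, which the theorem does not need.

### What is new

The contribution of this paper is the proof of (b) in Section 2, which replaces this whole chain. It works with a solution of the delay equation on one delay interval, and it never needs to know the coefficients.

Like Hille's method, the proof ends with an energy identity. Here that identity comes from vanishing moments, so no auxiliary differential equation has to be found. The device of choosing a weighted multiplier orthogonal to a polynomial residual is familiar from the stability analysis of spectral tau methods [9]. To my knowledge it has not been applied to this problem.

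Sections 3 and 4 prove (a), (c) and (d) by classical computations, so that the proof is complete. Section 5 gives an extension, which is not needed for the theorem.

### Normalization

Throughout, $D$ denotes differentiation, and

$$
R(z)=\tau^n\Delta(s_0+z/\tau)=P(z)+e^{-z}Q(z). \tag{3}
$$

The polynomial $P$ is monic of degree $n$, and $\deg Q\le m$. The substitution moves $s_0$ to $0$ and preserves multiplicities. The real part of $z=\tau(s-s_0)$ has the sign of $\operatorname{Re}s-s_0$.

## 2. Dominance: proof of (b)

Suppose that $R(z)=O(z^{m+n+1})$ at $0$, and let $\lambda\ne0$ be a root of $R$. Put $d=n-m$. We show that $\operatorname{Re}\lambda<0$ if $d>0$, and that $\operatorname{Re}\lambda=0$ if $d=0$.

**Step 1: a solution that vanishes to high order at both ends.** For a smooth function $y(t)$, set

$$
\Lambda y=\big(P(D)y\big)(1)+\big(Q(D)y\big)(0).
$$

Then $\Lambda e^{zt}=e^zR(z)$. Differentiating in $z$ at $0$, and also taking $z=\lambda$, we see that $\Lambda$ annihilates the $m+n+2$ linearly independent functions

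$$
1,\ t,\ \dots,\ t^{m+n},\ e^{\lambda t}.
$$

Some nonzero complex linear combination $y$ of them satisfies the $m+n+1$ homogeneous linear conditions

$$
y(0)=\dots=y^{(m)}(0)=0,\qquad y(1)=\dots=y^{(n-1)}(1)=0. \tag{4}
$$

The equation $\Lambda y=0$ now reads $y^{(n)}(1)=0$.

Put $u=y^{(n)}$, so that $u(1)=0$. The function $u$ is not constant on $[0,1]$: otherwise $u=0$, and (4) would give $y=0$.

**Step 2: vanishing moments.** For $d\le k\le n$, integrating by parts $k$ times gives

$$
\int_0^1t^ku'\,dt=(-1)^kk!\int_0^1y^{(n-k+1)}\,dt=(-1)^kk!\,\Big[y^{(n-k)}\Big]_0^1=0 .
$$

Here the boundary terms $t^jy^{(n-k+j)}$, $1\le j\le k$, vanish at both ends, and the last equality uses $n-k\le m$.

Now $u$ is a multiple of $e^{\lambda t}$ plus a polynomial of degree at most $m$. Hence $u'-\lambda u$ is a polynomial of degree at most $m$, and $t^d(u'-\lambda u)$ is a linear combination of $t^d,\dots,t^n$. Therefore

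$$
\int_0^1t^d\,(u'-\lambda u)\,\overline{u'}\,dt=0. \tag{5}
$$

**Step 3: the sign.** Divide (5) by $\lambda$, take real parts, and use $u(1)=0$:

$$
2\operatorname{Re}\Big(\frac1\lambda\Big)\int_0^1t^d|u'|^2\,dt
=\int_0^1t^d\,\big(|u|^2\big)'\,dt
=\begin{cases}
-d\displaystyle\int_0^1t^{d-1}|u|^2\,dt<0, & d>0,\\[3mm]
-|y^{(m)}(0)|^2=0, & d=0.
\end{cases}
$$

The integral on the left is positive because $u$ is not constant. Since $\operatorname{Re}(1/\lambda)=\operatorname{Re}\lambda/|\lambda|^2$, this proves (b). ∎

## 3. The coefficients: proof of (a)

This is the classical computation of the Padé approximants of $e^z$ by differential operators; compare [8, Chapter I]. The computation of $P$ and $Q$ is valid for all $m,n\ge0$ and for complex coefficients. From (3),

$$
D^{m+1}(e^zR)=e^z(1+D)^{m+1}P,\qquad D^{n+1}R=e^{-z}(D-1)^{n+1}Q. \tag{6}
$$

Suppose that $R=O(z^{m+n+1})$. By the first identity, the polynomial $(1+D)^{m+1}P$ is $O(z^n)$. It is monic of degree $n$, so it equals $z^n$. Consequently

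$$
R(z)=\frac{n!}{(m+n+1)!}\,z^{m+n+1}+O(z^{m+n+2}).
$$

In particular, the multiplicity never exceeds $m+n+1$. Since $\deg Q\le m$, the second identity now gives $(D-1)^{n+1}Q=\frac{n!}{m!}z^m$.

On polynomials we have $(1\pm D)^{-r-1}=\sum_{\ell\ge0}\binom{r+\ell}{r}(\mp D)^\ell$. Thus

$$
P(z)=\sum_{j=0}^n(-1)^{n-j}\frac{n!}{j!}\binom{m+n-j}{m}z^j,\qquad
Q(z)=(-1)^{n-1}\sum_{j=0}^m\frac{(m+n-j)!}{j!\,(m-j)!}\,z^j. \tag{7}
$$

Conversely, take $P$ as in (7), and let $-Q$ be the Taylor polynomial of order $m$ of $e^zP$ at $0$. Then $e^zR$ is $O(z^{m+1})$, and its $(m+1)$-st derivative is $z^ne^z$. Hence $R=O(z^{m+n+1})$, and by what we just proved this $Q$ is the one in (7).

Maximal multiplicity is therefore equivalent to (7). Finally, (3) says that

$$
s^n+\sum_{k<n}a_ks^k=\tau^{-n}P\big(\tau(s-s_0)\big),\qquad
\sum_{k\le m}\alpha_ks^k=e^{s_0\tau}\tau^{-n}Q\big(\tau(s-s_0)\big).
$$

Expanding $(s-s_0)^j$ by the binomial theorem turns (7) into (2). ∎

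## 4. The two consequences

These follow as in [1].

**Proof of (c).** Let $m=n$. By (b), every root of $R$ has the form $i\zeta$ with $\zeta$ real. Write $A=A(\zeta)$ and $B=B(\zeta)$. By (7),

$$
P(i\zeta)=(-1)^n(A-iB),\qquad Q(i\zeta)=(-1)^{n-1}(A+iB).
$$

Therefore

$$
e^{i\zeta/2}R(i\zeta)=2i(-1)^n\big(A\sin(\zeta/2)-B\cos(\zeta/2)\big).
$$

So $i\zeta$ is a root if and only if $A\sin(\zeta/2)=B\cos(\zeta/2)$. This is the equation in (c) with denominators cleared.

It remains to check that neither denominator vanishes at a solution. If $\cos(\zeta/2)=0$, then $A=0$. This is impossible, because $\zeta$ is then an odd multiple of the transcendental number $\pi$, while $A$ is a nonzero polynomial with rational coefficients.

Hence $A=0$ would force $B=0$, and also $\zeta\ne0$ since $A(0)\neq0$. Cancelling $z-i\zeta$ from $P$ and $Q$ would then give a function of the form (3), with both degrees $n-1$, vanishing to order $2n+1$ at $0$. This exceeds the bound $2n-1$ from Section 3. ∎

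**Proof of (d).** We use the standard criterion that (1) is exponentially stable if and only if $\sup\{\operatorname{Re}s:\Delta(s)=0\}<0$; see [10]. By (b), this supremum is $s_0$. The case $k=n-1$ of (2) reads

$$
a_{n-1}=-ns_0-\frac{n(m+1)}{\tau}.
$$

Thus $s_0<0$ if and only if $a_{n-1}>-n(m+1)/\tau$. ∎

## 5. The same proof for equally spaced roots

Since Section 2 uses no explicit formulas, it still works when the multiple root is spread out into an arithmetic progression. Dominance induced by $m+n+1$ distinct real roots is known in special cases, including $m=0$ [11] and $m=n=1$ (see [12] and its references), where equal spacing is not needed. The following statement covers all $m\le n$.

**Proposition.** *Let $s_0\in\mathbb R$ and $h>0$. Suppose that $\Delta$ vanishes at the points $s_0+jh/\tau$, for $j=-m,\dots,n$. Then every other root $s$ satisfies $\operatorname{Re}s<s_0$ if $m<n$, and $\operatorname{Re}s=s_0$ if $m=n$.*

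**Proof.** Let $\lambda$ be a root of $R$ other than the numbers $jh$, $-m\le j\le n$. As in Step 1, choose a nonzero combination $y$ of $e^{\lambda t}$ and the functions $e^{jht}$ that satisfies (4). Again $\Lambda y=0$ gives $y^{(n)}(1)=0$. With $d=n-m$, put

$$
u=\prod_{j=1}^n(D-jh)\,y,\qquad \rho=(1-e^{-ht})^d,\qquad g=\rho\,(u'-\lambda u).
$$

Then $u(1)=0$, and $u(0)=0$ if $d=0$. The function $u$ is not constant. Otherwise $u=0$, and $y$ would solve a homogeneous linear equation of order $n$ with zero initial data at $1$.

The function $u'-\lambda u$ is a polynomial of degree at most $m$ in $e^{-ht}$, so $g$ is one of degree at most $n$. Thus

$$
\prod_{j=0}^n(-D-jh)\,g=0,\qquad\text{while}\qquad u'=\prod_{j=0}^n(D-jh)\,y .
$$

Integrating by parts $n+1$ times reduces $\int_0^1g\,\overline{u'}\,dt$ to a combination of boundary terms $g^{(k)}\overline{y^{(\ell)}}$ with $k+\ell\le n$. These vanish at $1$ because $\ell\le n$. They vanish at $0$ because $\ell\le m$ or $k<d$.

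So (5) holds with $\rho$ in place of $t^d$. As in Step 3,

$$
2\operatorname{Re}\Big(\frac1\lambda\Big)\int_0^1\rho\,|u'|^2\,dt=-\int_0^1\rho'\,|u|^2\,dt .
$$

The right side is negative if $d>0$ and zero if $d=0$. ∎
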